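\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\G}{{\cal G}}
\newcommand{\N}{{\cal N}}
\newcommand{\R}{{\cal R}}
\newcommand{\Ot}{\tilde O}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{On Open Membranes, Nodal Five-Branes\\ and Light Cosmic Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that open membranes in heterotic M-theory can give cosmic strings with an exponentially small tension and no axion domain walls. Both ends of the membrane lie on one five-brane, which wraps a genus one fiber with a node. The superpotential that fixes the moduli pulls the two sheets at the node slightly apart, and the membrane spans the gap. In a supersymmetric vacuum its tension is $G_N\mu=|\partial m_{3/2}/\partial m|$, where $m$ is the mass of the hypermultiplet at the node. Within the four-dimensional effective theory, we prove that such vacua exist for almost every instanton prefactor, whatever the Kahler potential for the position of the fiber. They survive an F-term uplift to de Sitter space. For typical scales, the strings obey the pulsar timing bound if $m_{3/2}\lesssim10^9$ GeV.
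\end{abstract}

\section{Introduction}

A cosmic string has to be both light and long-lived. Witten observed that the fundamental heterotic string fails on both counts~\cite{Wcos}. Its tension is $G_N\mu\simeq8\times10^{-4}$, and it bounds an axion domain wall. In type IIB theory these difficulties can be overcome, for example in warped throats~\cite{CMP}.

In heterotic M-theory~\cite{HW}, Buchbinder proposed to use an open membrane between the visible brane and a nearby five-brane~\cite{B1}. He argued that vector bundle moduli might hold the five-brane at about $10^{-4}$ of the length of the interval, so that $G_N\mu\sim10^{-7}$. To avoid domain walls, he had to forbid any superpotential for the volume. Becker, Becker and Krause reached a similar tension with five-branes on small four-cycles~\cite{BBK}. Both candidates were examined with stable moduli in~\cite{B2}, with the conclusion that an open membrane by itself is unstable once all axions are massive. Meanwhile the observational bound has dropped by three orders of magnitude. Pulsar timing gives $G_N\mu\lesssim10^{-10}$ for stable Nambu-Goto strings~\cite{NG}.

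In this paper, we construct open membranes whose tension is proportional to the gravitino mass, and is therefore exponentially small. They are compatible with a superpotential for the volume and with fixing every axion. In section 2, we explain why a membrane ending on the visible brane is not suitable, and introduce a five-brane on a nodal fiber instead. In section 3, we show that moduli stabilization opens the node, and we compute the tension of the membrane across it. In section 4, we prove that the volume, the Kahler moduli and all the moduli of this five-brane can be fixed together, in a supersymmetric Anti de Sitter (AdS) vacuum or in a de Sitter (dS) vacuum. The main result is eq.~\eqref{main}. In section 5, we comment on the formation of the strings.

The local physics that we use is known. The condensate is that of Seiberg and Witten~\cite{SW}. Its strings were studied in~\cite{DS} and identified with open membranes in~\cite{WMQCD,HSZ}. Halyo obtained exponentially light strings from an instanton-induced F-term in a non-compact type IIB geometry~\cite{Halyo}. Our treatment of the bulk moduli follows~\cite{KKLT}, and the function $H$ of section 4 is the analog of the one governing D3-brane vacua in~\cite{DMSU}. What is new, to our knowledge, is the realization of these strings in a heterotic compactification, the relation of their tension to the gravitino mass, the mechanism that fixes the five-brane along the interval, and the existence proof.

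Like those of~\cite{B1,B2}, our results are statements about the effective supergravity. Its assumed form is given in sections 2 to 4. We do not construct the vector bundles of a complete model.

\section{Open Membranes in Heterotic M-theory}

Let us first reconsider the model of~\cite{B1}. It has a five-brane modulus $Y_0$, whose real part $y_0$ is the distance from the visible brane, and bundle moduli $\phi_i$, with
\begin{equation}
K=K_0+K_1(Y_0+\bar Y_0)^2+k\sum_i|\phi_i|^2,\qquad
W=W_0+\alpha{\cal P}(\phi)e^{-\tau Y_0}.
\end{equation}
Here $K_1,k,\tau>0$, $W_0\neq0$, and ${\cal P}$ is homogeneous of degree $d$. By Euler's identity,
\begin{equation}
\tau\sum_i\phi_iD_{\phi_i}W+d\,D_{Y_0}W=\Big(\tau k\sum_i|\phi_i|^2+4dK_1y_0\Big)W .
\end{equation}
If $W=D_{Y_0}W=0$, then $W_0=0$. Therefore every supersymmetric solution has $W\neq0$ and
\begin{equation}
y_0=-\frac{\tau k}{4dK_1}\sum_i|\phi_i|^2\le0 .
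\end{equation}
The magnitude agrees with the estimate in~\cite{B1}, but the sign puts the five-brane outside the interval. A different Kahler potential for $\phi_i$ would leave a second problem. The instanton action is $\tau y_0\sim10^{-2}$, so multiple instantons are unsuppressed, and this gets worse as the tension is lowered.

We therefore look for a short membrane with both ends on the same five-brane. Let the Calabi-Yau threefold $X$ be fibered by genus one curves over a surface $B$, and wrap a five-brane on a fiber. Its moduli are a point $z\in B$ and a chiral field $Y$. We normalize $Y$ so that $\re Y$ is the action of a membrane wrapping the fiber and stretching from the five-brane to the visible brane. The five-brane also carries a $U(1)$ gauge field~\cite{LOW}.

The fiber degenerates over the discriminant curve $\Delta\subset B$. We assume that it has a single node over the smooth points of $\Delta$. Near such a point we choose coordinates $z=(u,a)$, with $u$ along $\Delta$, so that the fiber near the node is
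\begin{equation}
x_1x_2=a .
\end{equation}
A membrane on the disc bounded by the vanishing circle gives one hypermultiplet $(q,\tilde q)$ of unit charge~\cite{WM,HY}. Its mass is $M_*|a|$. For dimensionless $a$, the scale $M_*$ is of order $\tau_{M2}v_{CY}^{1/3}$, where $\tau_{M2}$ is the membrane tension and $v_{CY}$ is the volume of $X$.

Membrane instantons ending on the visible brane move the locus where this hypermultiplet is massless. Locally on $B$ the system is the E-string theory on a torus. To first order in $e^{-Y}$, its Seiberg-Witten curve is $F+e^{-Y}P=0$, where $F=0$ is the fiber and $P$ is the spectral polynomial of the visible bundle restricted to it~\cite{GMS,FMW}. Near the node $F=x_1x_2-a$, so the critical value of $F+e^{-Y}P$ is $-n$, where
\begin{equation}
n=a-p(u)e^{-Y}+O(e^{-2Y})
\label{n}
\end{equation}
and $p(u)$ is the value of $P$ at the node. The hypermultiplet is massless at $n=0$. The function $p$ vanishes only where the spectral cover meets the node, and we assume that its zeros are isolated.

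\section{Nodal Five-branes and Membranes with an Exponentially Small Length}

We set the reduced Planck mass to one, so that $G_N=1/8\pi$. Denote the neutral moduli by $\Phi^I=(\Phi^i,n)$. Near $n=0$ the theory is
\begin{equation}
K_{\rm tot}=K(\Phi,\bar\Phi)+Z\,(|q|^2+|\tilde q|^2)+\dots,\qquad
W=w(\Phi)+n\,q\tilde q+\dots .
\label{eft}
\end{equation}
Here $w$ is the superpotential that stabilizes the moduli. The dots stand for higher powers of the charged fields and a possible term $q\tilde q+{\rm c.c.}$ in $K_{\rm tot}$. They affect only the error terms below. We define
\begin{equation}
\G=K+\ln|w|^2,\qquad m_{3/2}=e^{\G/2},\qquad M_*=e^{K/2}/Z,\qquad m=M_*n .
\end{equation}
The {\it reduced theory} is obtained by setting $n=q=\tilde q=0$, and its quantities carry a hat.

We take $|w|$ to be of order $\epsilon=e^{-\lambda}$, up to powers of $\lambda\gg1$. The couplings, the metric, their inverses and derivatives, and the derivatives of $\G$ are assumed to be bounded by powers of $\lambda$. The symbol $\Ot(\epsilon^s)$ means a bound by $\epsilon^s$ times a power of $\lambda$.

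Let us start with supersymmetric vacua. The D-term sets $|q|=|\tilde q|$. In terms of ${\cal M}=q\tilde q$ we then have $K_{\rm tot}=K+2Z|{\cal M}|+\dots$, and $D_{\cal M}W=0$ gives $n=\Ot(\epsilon)$. The other F-term equations, divided by $w$, become
\begin{equation}
\hat\G_i=\Ot(\epsilon),\qquad {\cal M}/w+\G_n=\Ot(\epsilon).
\label{lift}
\end{equation}
Suppose that $\hat\G$ has a critical point at which its inverse Hessian and $1/\G_n$ are bounded by powers of $\lambda$. In the variables $(\Phi^i,{\cal M}/w)$, the Jacobian of the left hand sides is block triangular, with this Hessian and the identity on the diagonal. The right hand sides are smooth for ${\cal M}/w\neq0$, and they are exponentially small together with their derivatives. By the implicit function theorem, the full theory has an isolated supersymmetric vacuum with
\begin{equation}
q\tilde q=-w\,\G_n\,(1+\Ot(\epsilon)).
\end{equation}
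Thus $w$ has to be stationary only along the locus $n=0$. The force normal to this locus is balanced by a condensate, which breaks the $U(1)$.

To find the tension, and to treat dS vacua later, we need the potential for $q,\tilde q,n=\Ot(\epsilon^{1/2})$. In this region
\begin{equation}
D_IW=w\G_I+\delta_I^n\,q\tilde q+\Ot(\epsilon^{3/2}),\qquad
D_qW=n\tilde q+\Ot(\epsilon^{3/2}),
\end{equation}
and the metric mixes charged and neutral fields only at order $\epsilon^{1/2}$. For any covector $v_I$, block inversion of the metric gives
\begin{equation}
K^{I\bar J}v_I\bar v_{\bar J}=\hat K^{i\bar j}v_i\bar v_{\bar j}
+K^{n\bar n}\big|v_n-K_{n\bar j}\hat K^{i\bar j}v_i\big|^2 .
\end{equation}
With the canonical fields $Q=\sqrt Zq$ and $\tilde Q=\sqrt Z\tilde q$, we obtain
\begin{align}
U&=\hat U+U_++\Ot(\epsilon^{5/2}),\label{U}\\
U_+&=|m|^2(|Q|^2+|\tilde Q|^2)+2\beta g^2|Q\tilde Q+\xi|^2
+\frac{g^2}{2}(|Q|^2-|\tilde Q|^2)^2 .\label{Up}
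\end{align}
Here $\hat U$ is the potential of the reduced theory, $g$ is the gauge coupling, $2\beta g^2=M_*^2K^{n\bar n}$, and
\begin{equation}
\xi=Zw\,\N,\qquad \N=\G_n-K_{n\bar j}\hat K^{i\bar j}\hat\G_i,\qquad
|\xi|=\frac{m_{3/2}}{M_*}|\N| .
\label{xi}
\end{equation}

For $\xi\neq0$ the zeros of $U_+$ form a single gauge orbit, a circle, so there are vortex strings. Their tension follows from the usual Bogomolny argument. Choose phases so that $\xi<0$, and put
\begin{equation}
\varphi_\pm=(Q\pm\tilde Q^*)/\sqrt2,\qquad {\cal D}=|\varphi_+|^2-|\varphi_-|^2-2|\xi| .
\end{equation}
For $\beta=1$ we have $U_+\ge g^2{\cal D}^2/2$, so the energy per unit length is at least
\begin{equation}
\int d^2x\Big[\sum_\pm|(D_1\pm iD_2)\varphi_\pm|^2
+\frac{(F_{12}+g^2{\cal D})^2}{2g^2}+2|\xi|F_{12}\Big]\ge4\pi|\xi|
\end{equation}
for one unit of flux. The critically coupled vortex in $\varphi_+$, with $\varphi_-=m=0$, saturates the bound. Since $\beta$ multiplies one non-negative term of the potential, for general $\beta$ we have
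\begin{equation}
\min(1,\beta)\le\frac{\mu}{4\pi|\xi|}\le\max(1,\beta).
\end{equation}
It is consistent to hold the $\Phi^i$ fixed here. The core has energy density $\Ot(\epsilon^2)$ and area $\Ot(\epsilon^{-1})$, so it displaces them by only $\Ot(\epsilon)$.

The couplings must be evaluated at the scale $E\sim|\xi|^{1/2}$. The one-loop equations for this theory are
\begin{equation}
\frac{dg^2}{d\ln E}=\frac{g^4}{4\pi^2},\qquad
\frac{d\ln\beta}{d\ln E}=-3\frac{d\ln Z}{d\ln E}=\frac{3g^2}{4\pi^2}(\beta-1).
\end{equation}
They imply $1-\beta^{-1}\propto g^6$. Starting from fixed perturbative couplings at the compactification scale, we find $g^2\simeq8\pi^2/\lambda$ and $\beta=1+O(\lambda^{-3})$. The running changes $Z$ by a finite factor, which we include in $M_*$. It also adds to $K$ a term proportional to $|n|^2$, which affects neither $\hat\G$ nor $\N$. Therefore, up to relative corrections that vanish at large $\lambda$,
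\begin{equation}
G_N\mu=\frac{|\xi|}{2}=\frac{m_{3/2}}{2M_*}\,|\N| .
\label{tension}
\end{equation}
In a supersymmetric vacuum $\N=\G_n$, and this is simply
\begin{equation}
G_N\mu=\Big|\frac{\partial m_{3/2}}{\partial m}\Big| .
\end{equation}

As in~\cite{WMQCD,HSZ}, the vortex is an open membrane. The condensate separates the two sheets of the five-brane at the node by a transverse distance $L$, and the membrane connects them. We can check this identification, including its coefficient. The fiber is conformally a cylinder whose length divided by its circumference is $2\pi/g^2$. Displacing one end relative to the other by $L$ costs the bending energy
\begin{equation}
\frac{\tau_{M5}}{2}\,\frac{g^2}{2\pi}\,L^2=\frac{g^2}{8\pi^2}(\tau_{M2}L)^2,
\end{equation}
where we used $\tau_{M5}=\tau_{M2}^2/2\pi$. This must equal the quartic term $2g^2|Q\tilde Q|^2$ of~\eqref{Up}. Hence $\tau_{M2}L=4\pi|Q\tilde Q|$, which is exactly the tension of the vortex.

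Far from the string only the gauged phase of $Q$ and $\tilde Q$ winds. All moduli, including their axions, tend to their vacuum values. So the string bounds no domain wall, whatever potential the axions have. It can break on monopoles, which are membranes ending on the cycle of the fiber dual to the vanishing one. That cycle stays large, so the monopole mass $M$ is not exponentially small. The breaking rate is of order $\exp(-\pi M^2/\mu)$~\cite{PV}, and the exponent itself grows like $e^\lambda$, up to powers of $\lambda$.

We have thus reduced the problem to finding a non-degenerate critical point of $\hat\G$ at which $\G_n\neq0$.

\section{Stabilization of the Moduli}

We take $B={\mathbb P}^2$ and $h^{1,1}(X)=2$, as for the bicubic in ${\mathbb P}^2\times{\mathbb P}^2$. The complex structure and bundle moduli are assumed to be fixed at a higher scale. The remaining neutral fields are
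\begin{equation}
S,\quad T_1,\quad T_2,\quad Y,\quad z=(u,a).
\end{equation}
Here $S$ is the hidden gauge kinetic function, with $\re S=8\pi^2/g_{\rm hid}^2$. The field $T_1$ is the action of a membrane instanton stretched across the interval on a rational curve that projects to a line in $B$. Similarly, $T_2$ corresponds to a rational component of a fiber. The whole fiber has action $n_FT_2$, with $n_F=3$ for the bicubic. The superpotential is
\begin{equation}
w=W_0+A_0e^{-S/c}+A_1(z)e^{-T_1}+A_2e^{-T_2}+\dots ,
\label{w}
\end{equation}
where the second term is a gaugino condensate and the dots are exponentially smaller terms. We assume that the prefactors are not identically zero, which excludes the cancellations of~\cite{BW}.

The dependence on $z$ is fixed by the argument of~\cite{Ganor,Baumann}. An instanton passing at a small distance $r$ from the five-brane feels its harmonic function, and its action increases by
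\begin{equation}
\tau_{M2}\int d^3x\,\frac{\pi l_{11}^3}{(r^2+x^2)^{3/2}}=-\ln r+{\rm const},\qquad
\tau_{M2}=\frac{1}{4\pi^2l_{11}^3}.
\end{equation}
Each instanton therefore has a simple zero where its curve meets the five-brane. It follows that $A_1$ is a linear form on ${\mathbb P}^2$, while $A_0$ and $A_2$ are constants.

We choose $W_0>0$ and introduce $\lambda$, $\eta$ and shifted fields by
\begin{equation}
\begin{gathered}
W_0=\lambda e^{-\lambda},\qquad \eta e^\eta=\lambda,\\
\chi_0=S/c-\lambda,\qquad \chi_{1,2}=T_{1,2}-\lambda,\qquad \rho=Y-\eta .
\end{gathered}
\end{equation}
We work at large $\lambda$, with $\chi_\alpha$ and $\rho$ bounded. Note that $\eta\simeq\ln\lambda$ is also large. A way to obtain a small $W_0$ without flux is given at the end of subsection 4.1.

At fixed $z$, the lowest order Kahler potential~\cite{DSa,MPS} in our variables is
\begin{equation}
K=-\ln\Big(\re S+\frac{b_1t_1+b_2t_2}{2}-\frac{(\re Y)^2}{2n_Ft_2}\Big)-\ln\kappa(t_1,t_2).
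\label{K0}
\end{equation}
Here $t_{1,2}=\re T_{1,2}$, $\kappa$ is the cubic intersection form, and $b_{1,2}$ are the components of $\frac12c_2(X)-c_2(V_{\rm hid})$. The kinetic term for $z$ is of order $1/\lambda$. Including it and expanding, we have
\begin{equation}
K={\rm const}+\frac1\lambda\Big[k(z,\bar z)-2\sum_{\alpha=0}^2\ell_\alpha\re\chi_\alpha\Big]
+\frac{\gamma}{\lambda^2}(\re Y)^2+\delta K .
\label{K}
\end{equation}
With $s=c+(b_1+b_2)/2$, eq.~\eqref{K0} gives
\begin{equation}
\ell_0=\frac{c}{2s},\qquad
\ell_{1,2}=\frac12\partial_{1,2}\ln\kappa\big|_{t_1=t_2=1}+\frac{b_{1,2}}{4s},\qquad
\gamma=\frac{1}{2sn_F}.
\end{equation}
For the bicubic with $b_{1,2}=0$, we find $\ell_\alpha=(\frac12,\frac34,\frac34)$.

We will use only the following properties of~\eqref{K}, so that corrections to~\eqref{K0} which respect them are allowed. The constants $\ell_\alpha$ and $\gamma$ are positive. The first three derivatives of $\delta K$ are $o(\lambda^{-1})$, and those involving $\chi_\alpha$ or $Y$ are $O(\lambda^{-2})$. The function $k$ depends on the unknown Calabi-Yau metric, and we assume only that it is smooth. Its usual logarithmic singularity on $\Delta$ is absent because the hypermultiplet has not been integrated out.

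Since $A_1e^{-\chi_1}$ and the bracket in~\eqref{K} do not depend on the choice of chart on ${\mathbb P}^2$, the combination
\begin{equation}
H=k-\ell_1\ln|A_1|^2
\end{equation}
is globally defined. It tends to $+\infty$ on the line $A_1=0$.

\subsection{AdS Vacua}

We will prove the following statement.

\medskip
{\it For any $k$, for almost every linear form $A_1$, and for all sufficiently large $\lambda$, the theory defined by~\eqref{n}, \eqref{eft}, \eqref{w} and~\eqref{K} has an isolated supersymmetric AdS vacuum with broken $U(1)$ and $\re Y=\eta+O(1)$. As $\lambda\to\infty$, the five-brane approaches a smooth point of $\Delta$ at which $\partial_aH\neq0$, and the string tension is}
\begin{equation}
G_N\mu=\frac{|\partial_aH|}{2\lambda}\,\frac{m_{3/2}}{M_*}\,\big(1+o(1)\big).
\label{main}
\end{equation}

First we locate the five-brane on $B$. The curve $\Delta$ is compact, so $H|_\Delta$ attains its minimum at some point $z_0$ with $A_1(z_0)\neq0$. We claim that for almost every $A_1$ this point is a smooth point of $\Delta$, that $p$ and $\partial_aH$ are non-zero there, and that the minimum is non-degenerate.

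Only the class of $A_1$ in the dual projective plane matters. For fixed $z$, the map $A_1\mapsto\partial\ln A_1(z)$ identifies the classes with $A_1(z)\neq0$ with the cotangent space ${\mathbb C}^2$. So $\partial H(z)$ can be used as a coordinate on this set of classes. This has three consequences.

\begin{enumerate}
\item Let $z_0$ be a singular point of $\Delta$ or a zero of $p$. Parametrize a branch of $\Delta$ as $z=z_0+vt^j+\dots$, with $v\neq0$. Then
$H=H(z_0)+2\re(t^j\,v\cdot\partial H)+o(|t|^j)$.
A minimum requires $v\cdot\partial H(z_0)=0$, which confines $A_1$ to a complex line. There are at most countably many such points, so these $A_1$ have measure zero.

\item If $\partial_uH=\partial_aH=0$ at a smooth point of $\Delta$, then $A_1$ is a smooth function of that point. These $A_1$ form the image of a real surface in a space of real dimension four, which has measure zero.

\item The pairs $(z,A_1)$ with $z$ a smooth point of $\Delta$ and $\partial_uH(z)=0$ form a manifold of real dimension four. By Sard's theorem, almost every $A_1$ is a regular value of its projection to the dual plane. Regularity means precisely that all these critical points of $H|_\Delta$ are non-degenerate.
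\end{enumerate}
This proves the claim.

Now we solve the equations of the reduced theory. From~\eqref{w} and~\eqref{K}, the part of $\G$ of order $1/\lambda$ is ${\cal F}/\lambda$, where
\begin{equation}
{\cal F}=k+2\re\sum_\alpha\big(A_\alpha e^{-\chi_\alpha}-\ell_\alpha\chi_\alpha\big).
\end{equation}
On the locus $n=0$ we have $a\simeq p\,e^{-Y}=(\eta/\lambda)\,p\,e^{-\rho}$. So $a\to0$, and $\partial a/\partial Y\simeq-(\eta/\lambda)\,p\,e^{-\rho}$. Using $\hat\G_Y=\G_Y+\G_a\,\partial a/\partial Y$, we find as $\lambda\to\infty$
\begin{align}
\lambda\hat\G_\alpha&\to-A_\alpha e^{-\chi_\alpha}-\ell_\alpha,\label{e1}\\
\lambda\hat\G_u&\to\partial_u{\cal F},\label{e2}\\
\frac{\lambda^2}{\eta}\hat\G_Y&\to\gamma-p\,e^{-\rho}\,\partial_a{\cal F}.\label{e3}
\end{align}
The right hand sides are evaluated at $a=0$. By the bounds on $\delta K$, the convergence is uniform on compact sets of $(\chi_\alpha,u,\rho)$, together with first derivatives.

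The right hand side of~\eqref{e1} vanishes at $e^{\chi_\alpha}=-A_\alpha/\ell_\alpha$. At these values $\partial_z{\cal F}=\partial_zH$. Hence~\eqref{e2} vanishes at $z_0$, and~\eqref{e3} vanishes at
\begin{equation}
e^\rho=p\,\partial_aH/\gamma ,
\label{rho}
\end{equation}
which is non-zero by the claim. These are complex equations, so they fix the axions as well.

The Jacobian of the limiting system is invertible. Indeed, \eqref{e1} and~\eqref{e2} do not contain $\rho$, and the derivative of~\eqref{e3} with respect to $\rho$ is $\gamma$. The derivative of~\eqref{e1} with respect to the $\chi_\alpha$ is ${\rm diag}(\ell_\alpha)$. After eliminating the $\chi_\alpha$, the remaining block is the Hessian of $H|_\Delta$.

By the implicit function theorem, $\hat\G$ has a nearby critical point for all large $\lambda$. Undoing the rescalings shows that its inverse Hessian is $O(\lambda^2)$. At this point
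\begin{equation}
\G_n=\G_a=\big(\partial_aH+o(1)\big)/\lambda .
\end{equation}
The conditions stated after~\eqref{lift} hold, so the vacuum exists in the full theory, and~\eqref{tension} gives~\eqref{main}. This completes the proof.

\medskip
Eq.~\eqref{e3} shows how the five-brane is held in the interval. The Kahler potential drives it toward the visible brane, but as it approaches, the locus $n=0$ bends and drags it across the base. The two effects balance at
\begin{equation}
\re Y\,e^{\re Y}\simeq\lambda\,|p\,\partial_aH|/\gamma .
\label{Y}
\end{equation}
Thus $\re Y$ is positive and large, and it is much smaller than its value $n_F\lambda$ at the hidden brane. Neither problem found in section 2 arises.

In eleven-dimensional units $v_{CY}\propto\lambda$, and the length of the interval grows as $\lambda^{2/3}$. In four-dimensional Planck units this gives $M_*\propto\lambda^{-1/2}$ and $m_{3/2}\propto\lambda^{-1}e^{-\lambda}$. Therefore
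\begin{equation}
G_N\mu\propto\lambda^{-3/2}e^{-\lambda}.
\end{equation}
The string becomes light in the same limit in which the volume and all instanton actions become large.

To see the typical numbers, take $k=\ell_1\ln(1+|z|^2)$ and $A_1=1$ in an affine chart. Then $z_0$ is the point of $\Delta$ closest to the origin. For a unit normal coordinate, $|\partial_aH|=\ell_1|z_0|/(1+|z_0|^2)$. Let us use the bicubic with $b_{1,2}=0$, $c=6$, $|z_0|=2$, $|p|=1$ and $\lambda=25$. This corresponds to $\alpha_{GUT}\simeq1/24$ and $m_{3/2}\sim10^5$ GeV. We find $|\partial_aH|=0.3$, and~\eqref{Y} gives $\re Y\simeq4$. For $M_*\sim10^{17}$ GeV,
\begin{equation}
G_N\mu\simeq6\times10^{-3}\,\frac{m_{3/2}}{M_*}\sim10^{-14}.
\end{equation}
The length of the membrane is then about $10^{-11}$ of the interval, compared with $10^{-4}$ in~\cite{B1}. The pulsar timing bound is satisfied up to $m_{3/2}\sim10^9$ GeV. These numbers are only indicative. In particular, the relative corrections to~\eqref{Y} are of order $1/\eta$, although $Y$ does not enter~\eqref{main}.

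A small $W_0$ is hard to obtain from integer heterotic flux. It is excluded at large complex structure, and the examples found in~\cite{BCLLO} have $|W_0|$ of order one. Fractional Chern-Simons invariants may help~\cite{GKLM}. However, our argument does not need a flux superpotential at all. Replace the first two terms of~\eqref{w} by a racetrack~\cite{Kras}, $A_0e^{-S/c}+A_0'e^{-\nu S/c}$, with $\nu>1$ of order one. Suppose that its critical point $S_*$ lies at weak coupling. Its value there, which we now call $W_0$, is then exponentially small. We expand $K$ as in~\eqref{K} with $\chi_0=(S-S_*)/c$. The racetrack equals $W_0\,r(\chi_0)$, where
\begin{equation}
r(\chi_0)=\frac{\nu e^{-\chi_0}-e^{-\nu\chi_0}}{\nu-1}=1-\frac{\nu}{2}\chi_0^2+\dots .
\label{race}
\end{equation}
The $\alpha=0$ equation in~\eqref{e1} is replaced by $\hat\G_0\to r'/r$. This limit depends only on $\chi_0$ and has a simple zero at $\chi_0=0$. There $r=1$ and the other limiting equations are unchanged. Hence the proof and eq.~\eqref{main} hold as before.

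\subsection{dS Vacua}

Since the volume is fixed by the superpotential, we can use the usual strategy of raising a supersymmetric vacuum. We model supersymmetry breaking in the hidden sector by a nilpotent field with a canonical Kahler potential and a linear superpotential with coefficient $f$~\cite{FKL}. This is an additional assumption. It adds $f^2e^K$ to the potential, so~\eqref{U} holds with
\begin{equation}
\hat U=e^{\hat\G}\Big(\|\nabla\hat\G\|^2-3+\frac{f^2}{|w|^2}\Big),\qquad
\|\nabla\hat\G\|^2=\hat K^{i\bar j}\hat\G_i\hat\G_{\bar j}.
\label{Uhat}
\end{equation}
We will show that, for a range of $f$, the full potential has a local minimum with arbitrarily small positive energy, in which~\eqref{main} still holds.

Take a small fixed closed ball in $(\chi_\alpha,u,\rho)$ that is centered on the solution of the limiting equations and contains no other solution. Let $\R$ be the part of it where
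\begin{equation}
\|\nabla\hat\G\|^2\le\eta/\lambda^2 .
\label{R}
\end{equation}
The diagonal entries of $\hat K_{i\bar j}$ are $O(\lambda^{-2})$ for $\chi_\alpha$ and $Y$, and $O(\lambda^{-1})$ for $u$. The Cauchy-Schwarz inequality $|\hat\G_i|^2\le\hat K_{i\bar i}\|\nabla\hat\G\|^2$ then gives, on $\R$,
\begin{equation}
\hat\G_\alpha,\ \hat\G_Y=O(\eta^{1/2}\lambda^{-2}),\qquad \hat\G_u=O(\eta^{1/2}\lambda^{-3/2}).
\end{equation}
So the left hand sides of~\eqref{e1}--\eqref{e3} tend to zero on $\R$. It follows that $\R$ shrinks to the center of the ball, and that~\eqref{R} is saturated on its whole boundary.

The second term of $\N$ in~\eqref{xi} is at most $K_{n\bar n}^{1/2}\|\nabla\hat\G\|$. This term does not run, so we may use the value $K_{n\bar n}=O(\lambda^{-1})$ from~\eqref{K}. Thus, throughout $\R$,
\begin{equation}
\N=\big(\partial_aH(z_0)+o(1)\big)/\lambda .
\label{NR}
\end{equation}

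Next, \eqref{w} implies $\sum_\alpha\partial_\alpha w=W_0-w$, up to exponentially smaller terms. Therefore, on $\R$,
\begin{equation}
\frac{W_0}{w}\simeq1+\sum_\alpha(\hat\G_\alpha-\hat K_\alpha)
=1+\frac1\lambda\sum_\alpha\ell_\alpha+O(\eta^{1/2}\lambda^{-2}).
\end{equation}
For the racetrack the sums run over $\alpha=1,2$, and the left hand side is multiplied by $r$. In that case $\chi_0=O(\lambda^{-1})$ on $\R$, so $r=1+O(\lambda^{-2})$ and the estimate is the same.

For $0\le f\le2W_0$, the uplift term in~\eqref{Uhat} thus varies over $\R$ by only $O(\eta^{1/2}\lambda^{-2})$. The first term rises from zero at the supersymmetric point to $\eta/\lambda^2$ on the boundary. Hence, for large $\lambda$, the bracket in~\eqref{Uhat} is larger on the boundary than at the supersymmetric point by at least $\eta/2\lambda^2$.

Now we include the other fields. Let $\R'$ be the compact set on which $\Phi^i\in\R$ and each of $|m|^2$, $|Q\tilde Q+\xi|$ and $\big||Q|^2-|\tilde Q|^2\big|$ is at most $|\xi|/2$. The minimum of $U$ on $\R'$ is a continuous, strictly increasing function of $f$. It is negative at $f=0$ and positive at $f=2W_0$, so it vanishes at some $f_0$.

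At $f_0$, evaluating~\eqref{U} where $U_+=0$ shows that $\hat U\ge-\Ot(\epsilon^{5/2})$ on $\R$, in particular at the supersymmetric point. At every boundary point of $\R'$, either $\hat U$ or $U_+$ is therefore at least $\epsilon^2$ divided by a power of $\lambda$. So $U$ is strictly positive on the boundary. By continuity, for $f$ slightly above $f_0$ the minimum is positive and is still attained in the interior. This is the dS vacuum.

At the minimum $U_+=\Ot(\epsilon^{5/2})$, since otherwise we could lower $U$ by setting $U_+=0$ at fixed $\Phi^i$. Hence $Q\tilde Q\simeq-\xi$, and eqs.~\eqref{tension} and~\eqref{NR} again give~\eqref{main}.

\section{Formation of the Strings}

A five-brane on a torus was already considered in~\cite{B1}, with its $U(1)$ broken in a small instanton transition. It was rejected as a source of strings because that transition may have no field theory description, and because the $U(1)$ is expected to be enhanced to $SU(2)$ at the orbifold plane.

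Neither objection applies here. While the five-brane wraps a smooth fiber, $Q=\tilde Q=0$ and the $U(1)$ is unbroken. By~\eqref{Up}, the charged scalars have squared masses
\begin{equation}
m_\pm^2=|m|^2\pm2\beta g^2|\xi| .
\end{equation}
When the five-brane comes close enough to the discriminant, the lighter one becomes tachyonic. The transition takes place in the bulk, in a weakly coupled abelian theory. It has the form familiar from hybrid inflation, including its Seiberg-Witten and D3/D7 versions~\cite{GB,DHHK}. The Kibble mechanism~\cite{Kibble} should therefore produce a network of strings if the five-brane is captured on the discriminant after inflation, or if reheating restores the $U(1)$.

We have not derived such a history from a model of inflation. It would be interesting to do so, and to compute $A_1$ and $p$ for specific bundles. In such a model, eq.~\eqref{main} would turn a measurement of the string tension into an estimate of the gravitino mass.

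\end{document}
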